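\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{mainconj}[maintheorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ur}{\mathbf r}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{A Short Proof of Relative Biexactness for Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Chifan, Toyosawa and Yang that a finitely generated group which is hyperbolic relative to finitely many exact subgroups is bi-exact relative to them. The proof rests on one explicit function, which records how far the endpoints of a geodesic must be moved before it can avoid a given ball.

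The same function yields an array that is proper relative to the peripheral structure, solving a problem posed by those authors. It also extends the theorem to countable groups with arbitrary peripheral families.
\end{abstract}

\maketitle

\section{Introduction}

Bi-exactness originates in Ozawa's proof that the von Neumann algebra of a hyperbolic group is solid \cite{Oz04}. Its relative version \cite{Oz06a,BO08} concerns a group $G$ with a family of subgroups $\sP$. It asks that the left-right action of $G\times G$ be amenable on the part of the Stone--\v Cech boundary lying away from the two-sided translates of those subgroups (Definition \ref{def:biexact}). The following conjecture is attributed in \cite{CTY26} to Ozawa and others.

\begin{mainconj}\label{conj}
A group that is hyperbolic relative to a family $\sP$ of exact subgroups is bi-exact relative to $\sP$.
\end{mainconj}

Ozawa treated free products \cite{Oz06a} and the case of amenable peripheral subgroups \cite{Oz06b}. Oyakawa \cite{Oya23} treated bi-exact peripheral subgroups. Recently, Chifan, Toyosawa and Yang proved the next theorem, and deduced from it relative solidity and primeness results for the associated von Neumann algebras.

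\begin{maintheorem}[\cite{CTY26}]\label{thm:main}
Let $G$ be a finitely generated group that is hyperbolic relative to a finite family $\sP$ of exact subgroups. Then $G$ is bi-exact relative to $\sP$.
\end{maintheorem}

Their proof, the only previous one we know of, has two stages. First, an array of Oyakawa, built from the Mineyev--Yaman bicombing \cite{MY}, gives bi-exactness relative to the larger collection of all finite products of peripheral cosets. Second, this is upgraded in the spirit of \cite{KEY26}. One filters by the number of factors, proves a separation theorem for the products, decomposes each successive quotient, and glues together amenable actions of stabilizers.

\vskip 0.08in
In this paper we replace both stages by a single formula. Let $d$ be the word metric on $G$, and fix a sufficiently large $d$-ball $D$ about the identity. For $a,b,x\in G$ put
\begin{equation}\label{eq:xi}
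\xi_{a,b}(x)=\min\big\{\,d(a,a')+d(b,b')\ :\ \text{some geodesic from $a'$ to $b'$ misses $xD$}\,\big\},
\end{equation}
where geodesics are taken in the relative Cayley graph. Normalizing $\xi_{1,g}$ gives a finitely supported probability measure $\mu_g$ on $G$.

\begin{maintheorem}\label{thm:mu}
Let $G$ be an infinite finitely generated group that is hyperbolic relative to a finite family $\sP$ of subgroups, not necessarily exact. For all $s,t\in G$, the function $g\mapsto\|\mu_{sgt}-s\cdot\mu_g\|_1$ belongs to $c_0(G,\sP)$.
\end{maintheorem}

Here is the idea. By its definition, $\xi_{a,b}$ is $1$-Lipschitz in $a$ and $b$, and is supported near any geodesic $p$ from $a$ to $b$. Moving the endpoints a bounded amount therefore changes it, in $\ell^1$, by at most a constant times the number of vertices of $p$. On the other hand, thinness of quadrilaterals makes $\xi_{a,b}$ large at each vertex of $p$ that is $d$-far from both endpoints. So the mass of $\xi_{a,b}$ dominates the change, unless $p$ jumps in one step from near $a$ to near $b$. In that case $a^{-1}b$ lies in one of finitely many two-sided translates of peripheral subgroups.

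We prove Theorem \ref{thm:mu} starting from the definition of relative hyperbolicity. Theorem \ref{thm:main} follows by a standard argument. The only further result it quotes is that $G$ is exact \cite{Oz06b,DG07}, which is also needed in \cite{CTY26} to pass from arrays to amenable actions.

The geometric fact behind the proof is Osin's theorem that relative geodesic triangles are thin in the word metric \cite{Osi06}; we include a short proof. The strategy of normalizing a function obtained from geodesics with perturbed endpoints comes from the proofs of Adams' boundary amenability theorem \cite{Ad94} and its extensions \cite{Ka04,Oz06b}. What we add is the function \eqref{eq:xi}, and the observation that its mass detects the peripheral structure itself, so that no upgrading is required.

\vskip 0.08in
The construction has two further consequences, which are not used in the proof of Theorem \ref{thm:main}. The Remarks closing \cite[Section 3]{CTY26} ask for a direct geometric construction of a relatively proper array. Let $n(g)$ be the number of vertices of a relative geodesic from $1$ to $g$.

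\begin{maincor}\label{cor:array}
In the setting of Theorem \ref{thm:mu}, the formula
\[
\ur(g)=\log\Big(1+\frac{\|\xi_{1,g}\|_1}{n(g)}\Big)\,\mu_g^{1/2}\in\ell^2(G)
\]
defines an array into the left regular representation that is proper relative to $\sP$.
\end{maincor}

Finally, both finiteness assumptions in Theorem \ref{thm:main} can be dropped.

\begin{maintheorem}\label{thm:general}
Conjecture \ref{conj} holds for every countable group, where relative hyperbolicity is understood in the sense of \cite{Osi06}.
\end{maintheorem}

\section{Preliminaries on Relatively Hyperbolic Groups}\label{sec:prelim}

In this section we fix notation and prove that geodesic quadrilaterals are thin in the word metric. Both statements below are known, and are proved here to keep the argument self-contained.

Let $G$ be a group with a finite symmetric generating set $X$ and left-invariant word metric $d$, and write $|g|=d(1,g)$. Let $\sP=\{H_\lambda\}_{\lambda\in\Lambda}$ be a finite family of subgroups; the empty family is interpreted as $\{\{1\}\}$. We assume that $G$ is infinite, since every action of a finite group is amenable.

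The \emph{relative Cayley graph} $\Gamma$ is the Cayley graph of $G$ over the alphabet $X\sqcup\HH$, where $\HH=\bigsqcup_\lambda(H_\lambda\setminus\{1\})$. Denote its path metric by $\rho$. \emph{All paths and geodesics are edge paths in $\Gamma$}, and we also use the name of a path for its set of vertices.

Let $Y=gH_\lambda$ be a \emph{peripheral coset}, the index $\lambda$ being part of the data. A \emph{$Y$-edge} is an edge with endpoints in $Y$ labeled by a letter of $H_\lambda\setminus\{1\}$. Since $Y$ has $\rho$-diameter at most one, a geodesic contains at most one $Y$-edge. A path is \emph{$Y$-admissible} if it contains no $Y$-edge. For $y,z\in G$, let $\widehat d_Y(y,z)\in[0,\infty]$ be the infimum of the lengths of $Y$-admissible paths from $y$ to $z$.

We use the same characterization as \cite{CTY26}: the group $G$ is \emph{hyperbolic relative to $\sP$} if and only if $\Gamma$ is hyperbolic and each $(H_\lambda,\widehat d_{H_\lambda})$ has finite balls \cite[Proposition 4.28]{DGO17}. Assume this from now on. As $\Lambda$ is finite, the two conditions give the following.
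\begin{enumerate}
\item[(H1)] There is an integer $\delta\geq1$ such that each vertex on a side of a geodesic triangle or quadrilateral is within $\rho$-distance $\delta$ of a vertex on another side.
\item[(H2)] For every $L$ there is $M(L)$ such that $d(y,z)\leq M(L)$ whenever $y,z$ lie in a peripheral coset $Y$ and $\widehat d_Y(y,z)\leq L$.
\end{enumerate}

The first lemma is a form of the polygon inequality \cite[Proposition 4.14]{DGO17}. We prove it by the usual nearest point projection argument.

\begin{lemma}\label{lem:polygon}
Put $C=8\delta+5$. Suppose that two points $y,z$ of a peripheral coset $Y$ are joined by a $Y$-admissible concatenation of at most $m$ geodesics. Then $\widehat d_Y(y,z)\leq mC$.
\end{lemma}

\begin{proof}
For each $u\in G$ choose a $\rho$-nearest point $\pi(u)\in Y$. As $\pi$ fixes $Y$ pointwise, it suffices to prove that $\widehat d_Y(\pi(u),\pi(v))\leq C$ when $u,v$ are the ends of a $Y$-admissible geodesic $\gamma$.

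Take geodesics $\alpha$ from $\pi(u)$ to $u$ and $\beta$ from $\pi(v)$ to $v$. The $\rho$-distance to $Y$ grows by one at each step along them, so both are $Y$-admissible. Complete $\alpha,\gamma,\beta$ to a geodesic quadrilateral by a fourth side, of length at most one, with vertices in $Y$.

There is $u'\in\gamma\cup\beta$ with $\widehat d_Y(\pi(u),u')\leq2\delta+1$. Indeed, if $\alpha$ has length at most $\delta$, take $u'=u$. Otherwise go $\delta+1$ steps along $\alpha$, and cross to another side by a path of length at most $\delta$. This crossing misses $Y$, so it is $Y$-admissible and ends on $\gamma\cup\beta$. Likewise, there is $v'\in\gamma\cup\alpha$ with $\widehat d_Y(\pi(v),v')\leq2\delta+1$.

If $u'\in\beta$, replace $v'$ by $\pi(v)$. If $u'\notin\beta$ and $v'\in\alpha$, replace $u'$ by $\pi(u)$. Now $u'$ and $v'$ lie together on one of $\alpha,\beta,\gamma$, whence $\widehat d_Y(u',v')=\rho(u',v')\leq4\delta+3$. Adding the three bounds gives $\widehat d_Y(\pi(u),\pi(v))\leq8\delta+5$.
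\end{proof}

\begin{prop}[{\cite[Theorem 3.26]{Osi06}}]\label{prop:thin}
There is $\nu\geq0$ such that $d(x,q_1\cup q_2)\leq\nu$ for every geodesic triangle with sides $p,q_1,q_2$ and every $x\in p$. Consequently, the finite symmetric set $D=\{h\in G:|h|\leq2\nu\}$ satisfies
\begin{equation}\label{eq:thin}
p\subseteq(q_1\cup q_2\cup q_3)D
\end{equation}
for every geodesic quadrilateral with sides $p,q_1,q_2,q_3$.
\end{prop}

\begin{proof}
Choose $M\geq M(5C)$ with $|h|\leq M$ for all $h\in X$. Let $\gamma$ be a geodesic of length at most $\delta$ from $x$ to some $w\in q_1\cup q_2$. We show that each edge of $\gamma$, say from $y$ to $y'$, satisfies
\[
d(y,y')\leq M\qquad\text{or}\qquad d(y,q_1\cup q_2)\leq M.
\]
Following $\gamma$ until it ends or the second alternative first occurs then gives $d(x,q_1\cup q_2)\leq\delta M=:\nu$.

An edge labeled in $X$ satisfies the first alternative, so consider a $Y$-edge. It is the only $Y$-edge of $\gamma$, and one of the two parts into which $x$ cuts $p$ is $Y$-admissible. Walk from $y$ back along $\gamma$ to $x$, along that part to an endpoint of $p$, along $q_1\cup q_2$ to $w$, and back along $\gamma$ to $y'$. This route consists of at most five geodesics, and any $Y$-edge on it belongs to $q_1$ or $q_2$. Let $z$ be the initial vertex of its first $Y$-edge, or $z=y'$ if there is none. Then $z\in Y$, and Lemma \ref{lem:polygon} and (H2) give $d(y,z)\leq M$, as required.

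For \eqref{eq:thin}, cut the quadrilateral along a diagonal.
\end{proof}

\section{Relative Biexactness of Relatively Hyperbolic Groups}\label{sec:main}

We now prove Theorems \ref{thm:mu} and \ref{thm:main}, beginning with the definitions involved.

A subset of $G$ is \emph{small relative to $\sP$} if it is covered by finitely many sets $sH_\lambda t$ with $s,t\in G$. The ideal $c_0(G,\sP)\subseteq\ell^\infty(G)$ consists of those $f$ for which $\{g:|f(g)|>\varepsilon\}$ is small for every $\varepsilon>0$. It is invariant under left and right translations and under $g\mapsto g^{-1}$. We write $(s\cdot f)(x)=f(s^{-1}x)$.

An action of a discrete group $\Delta$ on a compact Hausdorff space $Z$ is \emph{amenable} if, for every finite $E\subseteq\Delta$ and $\varepsilon>0$, there is a continuous map $\Phi\colon Z\to\Prob(\Delta)\subseteq\ell^1(\Delta)$ with $\|\Phi(sz)-s\cdot\Phi(z)\|_1\leq\varepsilon$ for all $s\in E$ and $z\in Z$. A group is \emph{exact} if it acts amenably on some nonempty compact Hausdorff space.

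\begin{defn}\label{def:biexact}
The group $G$ is \emph{bi-exact relative to $\sP$} if the action $(s,t)g=sgt^{-1}$ induces an amenable action of $G\times G$ on the spectrum of $\ell^\infty(G)/c_0(G,\sP)$.
\end{defn}

This spectrum is the closed subset of the Stone--\v Cech compactification $\beta G$ on which all elements of $c_0(G,\sP)$ vanish.

\subsection{A weight function along geodesics}

Fix $D$ as in Proposition \ref{prop:thin}. For $x\in G$ let
\[
U_x=\{(a',b')\in G\times G\ :\ x\notin qD\text{ for some geodesic $q$ from $a'$ to $b'$}\}.
\]
This set is nonempty, as it contains $(c,c)$ for every $c\notin xD$. Formula \eqref{eq:xi} says that $\xi_{a,b}(x)$ is the distance from $(a,b)$ to $U_x$ in the metric $d(a,a')+d(b,b')$.

For each $h\in G$ fix a geodesic $p_h$ from $1$ to $h$. For $k\geq0$ put $F_k=\bigcup_{|h|\leq k}p_hD$, a finite set containing $1$.

\begin{lemma}\label{lem:xi}
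Let $a,b,a',b',s\in G$, and let $p$ be any geodesic from $a$ to $b$.
\begin{enumerate}
\item $s\cdot\xi_{a,b}=\xi_{sa,sb}$.
\item $\|\xi_{a,b}-\xi_{a',b'}\|_\infty\leq d(a,a')+d(b,b')$.
\item $\xi_{a,b}$ is nonzero and is supported in $pD$.
\item If $x\in p$ and $\xi_{a,b}(x)\leq k$, then $x\in aF_k\cup bF_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left translations preserve $d$ and take geodesics to geodesics, which gives (1). The distance to a set is $1$-Lipschitz, which gives (2). For (3), note that $(a,b)\notin U_a$, while $(a,b)\in U_x$ whenever $x\notin pD$.

In the situation of (4), there are $h,h'$ with $|h|,|h'|\leq k$ and a geodesic $q$ from $ah$ to $bh'$ such that $x\notin qD$. Applying \eqref{eq:thin} to the quadrilateral with sides $p$, $ap_h$, $q$, $bp_{h'}$, we get $x\in ap_hD\cup bp_{h'}D\subseteq aF_k\cup bF_k$.
\end{proof}

\subsection{Variation and mass}

Write $\xi_g=\xi_{1,g}$, and set
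\[
n(g)=\rho(1,g)+1,\qquad\theta(g)=\frac{\|\xi_g\|_1}{n(g)},\qquad\mu_g=\frac{\xi_g}{\|\xi_g\|_1}.
\]

\begin{prop}\label{prop:key}
The following hold.
\begin{enumerate}
\item For all $s,t\in G$ there is $K_{s,t}$ such that $\|\xi_{sgt}-s\cdot\xi_g\|_1\leq K_{s,t}\,n(g)$ for all $g\in G$.
\item For every $k\geq1$, the set $\{g\in G:\theta(g)\leq k\}$ is small relative to $\sP$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:xi}(1)--(3), the function $\xi_{sgt}-s\cdot\xi_g=\xi_{1,sgt}-\xi_{s,sg}$ is bounded in absolute value by $|s|+|t|$, and its support has at most $(n(sgt)+n(g))\,\#D$ points. Since $n(sgt)\leq n(g)+\rho(1,s)+\rho(1,t)$ and $n(g)\geq1$, the assertion follows.

(2) Suppose that $\theta(g)\leq k$, and let $p$ be a geodesic from $1$ to $g$. By Lemma \ref{lem:xi}(4), we have $\xi_g>2k$ at all but at most $2\,\#F_{2k}$ of the $n(g)$ vertices of $p$. Hence
\[
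2k\,\big(n(g)-2\,\#F_{2k}\big)\leq\|\xi_g\|_1\leq k\,n(g).
\]
This gives $n(g)\leq4\,\#F_{2k}$, and therefore $\|\xi_g\|_1\leq\ell$, where $\ell:=4k\,\#F_{2k}$ does not depend on $g$. In particular $\xi_g\leq\ell$ everywhere, so Lemma \ref{lem:xi}(4) yields $p\subseteq F_\ell\cup gF_\ell$.

The path $p$ starts in $F_\ell$ and ends in $gF_\ell$. It thus has two equal or consecutive vertices $f$ and $gf'$ with $f,f'\in F_\ell$. Then $f^{-1}gf'$ is either $1$ or the label of an edge of $p$, so
\begin{equation}\label{eq:small}
g\in F_\ell\,\Big(\{1\}\cup X\cup\bigcup_{\lambda\in\Lambda}H_\lambda\Big)\,F_\ell^{-1}.
\end{equation}
This set is small because $F_\ell$, $X$ and $\Lambda$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
Nonzero vectors $u,v$ in a normed space satisfy $\big\|\frac u{\|u\|}-\frac v{\|v\|}\big\|\leq\frac{2\|u-v\|}{\|v\|}$. So Proposition \ref{prop:key}(1) gives
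\begin{equation}\label{eq:mu}
\|\mu_{sgt}-s\cdot\mu_g\|_1\leq\frac{2K_{s,t}}{\theta(g)}.
\end{equation}
By Proposition \ref{prop:key}(2), the right side exceeds a given $\varepsilon>0$ only on a small set.
\end{proof}

\subsection{Exactness and amenability of the boundary action}

The remaining step is standard (compare \cite[Chapter 15]{BO08}). It is the only place where exactness enters, through the following theorem.

\begin{thm}[{\cite[Corollary 3]{Oz06b}}]\label{thm:exact}
A finitely generated group that is hyperbolic relative to a family of exact subgroups is exact.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a finite set $E\subseteq G$ and $\varepsilon>0$. By Theorem \ref{thm:exact}, $G$ acts amenably on a nonempty compact space. Composing the corresponding map into $\Prob(G)$ with an orbit map, we obtain a norm compact set $W\subseteq\Prob(G)$ and measures $\eta_x\in W$, $x\in G$, with $\|\eta_{sx}-s\cdot\eta_x\|_1\leq\varepsilon$ for all $s\in E$ and $x\in G$. Passing to the closed convex hull, we may assume that $W$ is also convex.

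Put $m_g=\sum_x\mu_g(x)\eta_x\in W$. For $s\in E$ and $t\in G$,
\[
m_{sgt}-s\cdot m_g=\sum_x\big(\mu_{sgt}(sx)-\mu_g(x)\big)\eta_{sx}+\sum_x\mu_g(x)\,(\eta_{sx}-s\cdot\eta_x),
\]
which has norm at most $\|\mu_{sgt}-s\cdot\mu_g\|_1+\varepsilon$. Define $\Phi(g)=m_g\otimes m_{g^{-1}}\in\Prob(G\times G)$. For $s,t\in E$ we get
\[
\|\Phi(sgt^{-1})-(s,t)\cdot\Phi(g)\|_1\leq2\varepsilon+\|\mu_{sgt^{-1}}-s\cdot\mu_g\|_1+\|\mu_{tg^{-1}s^{-1}}-t\cdot\mu_{g^{-1}}\|_1 .
\]
The map $\Phi$ has relatively compact range, so it extends continuously to $\beta G$. By Theorem \ref{thm:mu}, the last two terms belong to $c_0(G,\sP)$ as functions of $g$. Hence $\|\Phi((s,t)z)-(s,t)\cdot\Phi(z)\|_1\leq2\varepsilon$ for all $s,t\in E$ and all $z$ in the spectrum of $\ell^\infty(G)/c_0(G,\sP)$. The action on this spectrum is therefore amenable.
\end{proof}

\section{Proper Arrays and Arbitrary Peripheral Families}

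This section contains the two additional results stated in the introduction.

\subsection{An explicit array}

Following \cite{CS13,CTY26}, a map $\ur\colon G\to\ell^2(G)$ is an \emph{array} if $\sup_g\|\ur(sgt)-s\cdot\ur(g)\|_2<\infty$ for all $s,t\in G$. It is \emph{proper relative to $\sP$} if each set $\{g:\|\ur(g)\|_2\leq c\}$ is small. The existence of such an array follows abstractly from Theorem \ref{thm:mu} by \cite[Section 2]{PV14}. The rate in \eqref{eq:mu} allows a closed formula.

\begin{proof}[Proof of Corollary \ref{cor:array}]
Put $\varphi=\log(1+\theta)$, so that $\ur(g)=\varphi(g)\mu_g^{1/2}$ and $\|\ur(g)\|_2=\varphi(g)$. Relative properness is Proposition \ref{prop:key}(2).

Fix $s,t\in G$. Proposition \ref{prop:key}(1) gives $\theta(sgt)\leq(\theta(g)+K_{s,t})\,n(g)/n(sgt)$, and the ratio $n(g)/n(sgt)$ is bounded. So $\varphi(sgt)-\varphi(g)$ is bounded above. The same argument for $s^{-1},t^{-1}$ shows that it is bounded below. Probability measures satisfy $\|\mu^{1/2}-\mu'^{1/2}\|_2^2\leq\|\mu-\mu'\|_1$, and $\log(1+\theta)\leq\theta^{1/2}$. Thus \eqref{eq:mu} yields
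\[
\|\ur(sgt)-s\cdot\ur(g)\|_2\leq|\varphi(sgt)-\varphi(g)|+\varphi(g)\Big(\frac{2K_{s,t}}{\theta(g)}\Big)^{1/2}\leq|\varphi(sgt)-\varphi(g)|+(2K_{s,t})^{1/2},
\]
which is bounded in $g$.
\end{proof}

\subsection{Removing the finiteness assumptions}

Let $G$ be a countably infinite group that is hyperbolic relative to an arbitrary family $\{H_\lambda\}_{\lambda\in\Lambda}$ in the sense of Osin. That is, $G$ is the quotient of $F(X)*(*_\lambda H_\lambda)$ by finitely many relators, with $X$ finite, and the relative Dehn function is linear. Define $\Gamma$ as before, and let $\Lambda_0$ be the finite set of indices occurring in the relators. We quote three facts from \cite{Osi06}.
\begin{enumerate}
\item[(i)] The graph $\Gamma$ is hyperbolic (Theorem 1.7).
\item[(ii)] There are a finite set $\Omega\subseteq G$ and a constant $A$ with the following property. If a cycle of length $L$ contains exactly one $Y$-edge, for some peripheral coset $Y$, then the label of that edge is a product of at most $AL$ elements of $\Omega^{\pm1}$ (a case of Lemma 2.27).
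\item[(iii)] $G$ is the free product of all but finitely many of the $H_\lambda$ with a group $G_0$. The latter is obtained from a finitely generated group $Q$ by amalgamating each remaining $H_\lambda$ along a common subgroup $L_\lambda$, and $Q$ is hyperbolic relative to the $L_\lambda$ (Theorem 2.44).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Exactness passes to subgroups, amalgamated free products and increasing unions \cite{BO08}. So $G$ is exact by (iii) and Theorem \ref{thm:exact}. Let $d$ be any left-invariant integer-valued metric on $G$ with finite balls. Then (i) gives (H1). Closing up a $Y$-admissible path by a $Y$-edge and applying (ii) gives (H2). All arguments of Sections \ref{sec:prelim} and \ref{sec:main} now apply unchanged, except that the set in \eqref{eq:small} need not be small.

To repair this, keep $g,p,\ell$ as in the proof of Proposition \ref{prop:key}(2), so that $\xi_g\leq\ell$. Let $\Lambda_1$ consist of $\Lambda_0$ and the indices of the peripheral labels on the paths $p_h$ with $|h|\leq\ell$. This set is finite and independent of $g$. It suffices to show that every peripheral label on $p$ has its index in $\Lambda_1$, for then \eqref{eq:small} holds with $\Lambda_1$ in place of $\Lambda$.

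Suppose instead that $p$ has a $Y$-edge from $x$ to $x'$, where $Y=xH_\lambda$ and $\lambda\notin\Lambda_1$. Since $\lambda\notin\Lambda_0$, the group $G$ is the free product of $H_\lambda$ with the subgroup generated by all other letters. By the normal form theorem, no $Y$-admissible path joins distinct points of $Y$.

Let $q$ be any geodesic from $h$ to $gh'$ with $|h|,|h'|\leq\ell$. Walk from $x$ back along $p$ to $1$, then along $p_h$ and $q$, back along $gp_{h'}$ to $g$, and back along $p$ to $x'$. By the preceding paragraph, this route contains a $Y$-edge, and the first one starts at $x$. That edge belongs to $q$, because the other four pieces are $Y$-admissible. Thus $x\in q$ for every such $q$, and so $\xi_g(x)>\ell$, a contradiction.
\end{proof}

\end{document}
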